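\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\cx}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oB}{\overline B}
\newcommand{\oU}{\overline{\mathcal U}}
\newcommand{\db}{\bar\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Relative GW invariants]{A short construction of GW invariants relative normal crossing divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
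We give a short proof of Ionel's theorem constructing the GW invariant of a symplectic manifold $X$ relative a normal crossing divisor. Gromov compactness is applied once, before any rescaling. The levels and the matching conditions are then read off from a scalar Cauchy--Riemann equation. We also correct one point in the statement: the refined evaluation map need not extend continuously to maps into buildings, so its value has to be recorded in the compactification.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Ionel and Parker \cite{ip1} defined Gromov--Witten invariants of a closed symplectic manifold $X$ relative a smooth divisor, and Ionel \cite{i} extended them to a normal crossing divisor $V$. Her main result, Theorem 8.1 of \cite{i}, says that the space of relatively stable maps is compact and has a continuous map
\begin{equation}\label{stev}
\st\times\Ev:\oM_{A,\chi,s}(X,V)\longrightarrow \oM_{\chi,\ell}\times\PP_s(NV).
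\end{equation}
Moreover, when the domains are stable and the parameter is generic, the image defines a deformation invariant homology class of dimension
\begin{equation}\label{dim}
d=2c_1(TX)A+(\dim X-6)\frac{\chi}{2}+2\ell-2A\cdot V.
\end{equation}
Her proof rescales the target inductively. At each stage it chooses the scale by an energy condition, applies Gromov compactness in a new target, and analyzes the components that appear in the necks.

This paper gives a shorter proof in the same generality. The branches of $V$ may intersect themselves, and the almost complex structure is compatible with $V$ only to first order. The result is Theorem \ref{main}.

One assertion has to be corrected. If a marked point has unequal contact multiplicities, $\Ev$ may have no continuous extension to the space of maps into buildings (Example \ref{counter}). We prove that this space is compact, as stated in \cite{i}. We prove that it stays compact when the value of $\Ev$ is recorded with the map, and it is on this second space that \eqref{stev} is continuous. The two spaces agree whenever $\Ev$ is single valued on the first. They always have the same top stratum, so the invariant is unaffected.

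The proof rests on three observations. First, the component $\xi$ of a holomorphic map normal to a branch of $V$ satisfies a linear equation (Section \ref{s1}). On a neck $zz'=\mu$ this gives an exact formula $\xi=c\,z^se^{G(z)+G'(z')}$. The refined matching condition is the result of substituting $z=\mu/z'$ in this formula.

Second, $s$, $G$ and $G'$ stay bounded along a sequence of maps. Otherwise we would obtain a nonzero flow on a finite graph with no sources and no cycles (Section \ref{s3}). Only the finitely many constants $c$ and $\mu$ can then degenerate, and comparing their logarithms produces all the levels at once.

Third, we do not divide by any rescaling action when counting dimensions. Every stratum of the resulting \emph{framed maps}, defined in Section \ref{s2}, has dimension at most $d$ (Section \ref{s4}). Each boundary stratum has a locally free action of $\cx$ preserving $\st\times\Ev$, so its image has dimension at most $d-2$ (Section \ref{s5}).

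\medskip

The closest earlier work is that of Farajzadeh-Tehrani \cite{f1,f2}. Following the logarithmic theory of \cite{ac,gs}, he describes limits as stable maps with meromorphic normal sections, subject to a linear system and an obstruction in a torus. Our framed maps are a variant of his log curves. His compactness theorem assumes simple crossings, and a $J$ that is integrable or has a standard form near $V$. B.~Parker proves compactness for exploded manifolds in \cite{p1}. The tropical reading of Ionel's balanced condition, and the way we pass from a weight to a building, come from his note \cite{p2}.

Lemma \ref{factor} is Carleman's similarity principle on a neck, and replaces the asymptotics of \cite[\S5]{ip2}. Treating the normal components separately from the map resembles the use of Artin fans in \cite{aw}. Flows on the dual graph govern degenerating differentials in \cite{gkn}, and tangency conditions are treated through jets in \cite{cm}. None of these results is assumed here. We use only standard facts about closed holomorphic curves and Fredholm theory \cite{ms,rt}, and the homology class of a pseudocycle \cite{z}.

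\section{Normal crossing divisors and the normal equation}\label{s1}

Let $(X,\omega)$ be a closed symplectic manifold with a tame almost complex structure $J$. As in \cite[Definition 1.3]{i}, a \emph{normal crossing divisor} is given by a complex line bundle $N$ over a closed manifold $\wt V$ and an immersion into $X$ of a disk bundle of $N$. The divisor $V$ is the image of the zero section. Each point of $X$ is the center of a chart $(u_1,\dots,u_k,u')$ in which the local branches of $V$ are $\{u_i=0\}$. Here $u_i$ is a linear fiber coordinate of $N$ over the $i$'th branch, and the bundle projection sets $u_i$ to zero. The branches are $J$-holomorphic, and $du_i$ is complex linear along $\{u_i=0\}$.

We use the perturbations of \cite{rt} and \cite[Remarks 2.2, 2.3]{i}. Let $\oM_{\chi,\ell}$ be the Deligne--Mumford space of possibly disconnected curves with $\ell$ marked points whose smoothings have Euler characteristic $\chi$. Fix a finite cover $\oB\to\oM_{\chi,\ell}$ by a smooth projective variety carrying a universal curve $\oU\to\oB$, as in \cite{acv}, and embed $\oU$ in a projective space $\PP$. A perturbation $\nu$ is a section of $\mathrm{Hom}^{0,1}(T\PP,TX)$ over $\PP\times X$. It defines an almost complex structure
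\[
J_\nu(a,v)=(ja,\;Jv+2\nu(ja))
\]
on $\PP\times X$, tamed by $\omega$ plus a large multiple of the Fubini--Study form. A \emph{stable map} will mean a stable $J_\nu$-holomorphic map
\[
F=(\varphi,f):C\to\PP\times X
\]
such that $\varphi$ identifies the stabilization of $C$ with a fiber $\oU_b$. Thus $\db_Jf=\nu\circ d\varphi$, and $\st(F)$ is the image of $b$ in $\oM_{\chi,\ell}$. Sections \ref{s2} and \ref{s3} also apply with $\PP$ a point, which covers unperturbed maps in the unstable range.

The pair $(J,\nu)$ is \emph{$V$-compatible} if every local branch $Y=\PP\times\{u_i=0\}$ is $J_\nu$-holomorphic and the Nijenhuis tensor of $J_\nu$ along $Y$ takes values in $TY$. This is the tensorial form of the 1-jet conditions in \cite[\S A.2]{i}.

\begin{lemma}\label{normal}
If a branch $Y=\{u=0\}$ is $J_\nu$-holomorphic, there are smooth $(0,1)$-forms $\theta,\kappa$ with
\begin{equation}\label{dbu}
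\db u=u\,\theta+\bar u\,\kappa .
\end{equation}
The condition on the Nijenhuis tensor holds if and only if $\kappa$ vanishes on $TY$.
\end{lemma}

\begin{proof}
The form $\db u$ vanishes at the points of $Y$, so Taylor's formula gives \eqref{dbu}. Along $Y$, the $(0,2)$ part of $d\db u=-d\partial u$ is $d\bar u\wedge\kappa$. It is also a nonzero constant times $du$ applied to the Nijenhuis tensor. Finally, $d\bar u\wedge\kappa=0$ exactly when $\kappa$ vanishes on $TY$.
\end{proof}

From now on $(J,\nu)$ is $V$-compatible. If $F$ is holomorphic, then $\xi=u\circ F$ satisfies
\begin{equation}\label{lin}
\db\xi=(F^*\theta)\,\xi+(F^*\kappa)\,\bar\xi,
\qquad\text{so}\qquad |\db\xi|\le \mathrm{const}\,|dF|\,|\xi| .
\end{equation}
On a disk, let $P$ be the Cauchy transform of the bounded form $\db\xi/\xi$, taken to be $0$ where $\xi=0$. Then $e^{-P}\xi$ is holomorphic. Hence either $\xi\equiv0$, or $\xi=az^s(1+o(1))$ with $a\neq0$ and $s\ge0$.

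If $F$ lies in $Y$, then $F^*\kappa=0$ and \eqref{lin} is complex linear. Replacing $u$ by $hu$ replaces $\theta|_Y$ by $\theta+\db h/h$. So $\db-F^*\theta$ is a holomorphic structure on the pullback of $N$, independent of the chart. It is the normal operator of \cite{ip1}.

\section{The relatively stable map compactification}\label{s2}

Fix $A\in H_2(X)$, the Euler characteristic $\chi$, and contact data $s$. The latter assigns to each of the $\ell$ marked points $x$ a finite set $I(x)$, possibly empty, and positive integers $(s_i(x))_{i\in I(x)}$. The sum of all these integers is $A\cdot V$.

\subsection{Framed maps}
Let $F$ be a stable map of class $A$, and let $\wt C$ be the normalization of its domain. A point of $\wt C$ is \emph{special} if it is marked or lies over a node. Consider the pairs $(y,i)$, where $y\in\wt C$ and $i$ is a local branch of $V$ through $f(y)$. By the dichotomy above, the pairs for which the germ of $f$ at $y$ lies in the branch $i$ form a finite covering, possibly empty, of each component of $\wt C$. We call the connected components of these coverings \emph{sheets}. Each sheet $\alpha$ is a closed Riemann surface, on which $N$ pulls back to a holomorphic line bundle.

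\begin{defn}
A \emph{framing} of $F$ consists of a nonzero meromorphic section $\xi_\alpha$ of $N$ on each sheet, and a nonzero $\mu_e\in T_y\wt C\otimes T_{y'}\wt C$ for each node $e=\{y,y'\}$, subject to two conditions. To state them, put $\xi_i=\xi_\alpha$ near $y$ if $(y,i)\in\alpha$, and $\xi_i=u_i\circ f$ if $(y,i)$ is on no sheet. Write
\[
\xi_i=a_i(y)\,z^{s_i(y)}(1+o(1)),\qquad a_i(y)\ne0 .
\]
\begin{enumerate}[(i)]
\item If $y$ is not special, then $s_i(y)=0$. At a marked point $x$, the branches with nonzero order are labeled by $I(x)$ and have the prescribed orders.
\item At each node $e=\{y,y'\}$, and for each branch $i$ through its image,
\begin{equation}\label{match}
s_i(y')=-s_i(y),\qquad a_i(y')=a_i(y)\,\mu_e^{s_i(y)} .
\end{equation}
\end{enumerate}
We call $\Phi=(F,\xi,\mu)$, with its labels, a \emph{framed map}.
\end{defn}

A framed map determines a linear system with one unknown $\zeta_\alpha$ for each sheet and one unknown $\zeta_e$ for each node:
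\begin{equation}\label{system}
\zeta_{y',i}=\zeta_{y,i}+s_i(y)\,\zeta_e\qquad\text{for all $e=\{y,y'\}$ and all $i$}.
\end{equation}
Here $\zeta_{y,i}$ means $\zeta_\alpha$ if $(y,i)\in\alpha$, and $0$ if $(y,i)$ is on no sheet. The complex solutions act on the framings by
\begin{equation}\label{action}
\xi_\alpha\mapsto e^{-\zeta_\alpha}\xi_\alpha,\qquad \mu_e\mapsto e^{-\zeta_e}\mu_e .
\end{equation}
A \emph{weight} is a real solution $\tau$ with all entries positive. The \emph{top stratum} $\M$ consists of the framed maps with no sheets and no nodes. Their weight is the empty vector.

\subsection{Maps into buildings}
The level $m$ building $X_m$ of \cite{i} is the central fiber of a family $\mathcal X$ with parameters $\lambda\in\cx^m$. Over a chart of $X$, put $u_i^0=u_i$ and introduce coordinates $u_i^1,\dots,u_i^m\in\PP^1$ for each branch. Then $\mathcal X$ is the closure of the locus
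\[
u_i^{l-1}=\lambda_l\,u_i^l,\qquad \lambda_l\neq0,\qquad l=1,\dots,m .
\]
A fiber $X_\lambda$ is a building with as many levels as $\lambda$ has zero entries. On $X_m$ the sequence $(u_i^0,\dots,u_i^m)$ has the form $(0,\dots,0,*,\infty,\dots,\infty)$. A point is on level $l$ in direction $i$ if $u_i^l\ne0,\infty$. The points that are on no level in some direction form the \emph{total divisor}. The group $(\cx^*)^m$ acts by rescaling the coordinates $u^1,\dots,u^m$.

Let $\Phi$ be a framed map with a weight $\tau$. Let $H_1<\dots<H_m$ be the distinct values of the $\tau_\alpha$, and let $H_0=0$. A sheet has \emph{level} $l$ if $\tau_\alpha=H_l$. Write $\langle c\rangle_h$ for $0$, $c$ or $\infty$ according as $h>0$, $h=0$ or $h<0$. We define a map $g(\Phi,\tau)$ into $X_m$ as follows. On $\wt C$ it is the lift of $f$ with coordinates
\begin{equation}\label{lift}
u_i^l=\langle \xi_i\rangle_{\tau_{y,i}-H_l}.
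\end{equation}
At a special point $y$, let $r$ range over $(0,\tau_e)$ if $y$ lies over a node $e$, and over $(0,\infty)$ if $y$ is marked. For each $r$ in this range of the form
\begin{equation}\label{cross}
r=\frac{H_l-\tau_{y,i}}{s_i(y)},\qquad s_i(y)\neq0,
\end{equation}
insert a sphere at $y$, in increasing order of $r$. Map it to the fiber over $f(y)$ by
\begin{equation}\label{triv}
u_j^k=\big\langle a_j(y)\,z^{s_j(y)}\big\rangle_{\tau_{y,j}+s_j(y)r-H_k}\qquad\text{for all $j,k$}.
\end{equation}
By \eqref{match} and \eqref{system}, the chains built from the two sides of a node agree under $zz'=\mu_e$ and $r+r'=\tau_e$. The map is continuous because the subscripts in \eqref{triv} do not change sign between consecutive values of $r$.

We recall Definitions 7.1--7.3 of \cite{i}. A \emph{trivial sphere} is a nonconstant sphere in a fiber of $X_m\to X$, with two special points, whose coordinates are monomials or are identically $0$ or $\infty$. It carries a formal order and coefficient in each direction in which it is on no level. A continuous holomorphic map into $X_m$, with contact $s$ at the marked points, is \emph{relatively stable} if the following hold.
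\begin{enumerate}[(R1)]
\item Contracting chains of trivial spheres at the special points turns its projection into a stable map. The remaining components meet the total divisor only at special points, and each positive level contains one of them in some direction.
\item At each node the orders and leading coefficients satisfy \eqref{match} for some $\mu_e$. This is the refined matching condition.
\item It is balanced. That is, one can assign positive lengths to the nodes and increasing heights to the levels with the following property. If two components joined by a node or a trivial chain are on levels in direction $i$, their heights differ by $s_i$ times the total length between them.
\end{enumerate}

\begin{lemma}
The relatively stable maps are exactly the maps $g(\Phi,\tau)$.
\end{lemma}

\begin{proof}
The map $g(\Phi,\tau)$ satisfies (R1)--(R3), with heights $H_l$ and with lengths the gaps between successive values of $r$.

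Conversely, take a relatively stable map. On a positive level the almost complex structure is the limit of \eqref{dbu} under rescaling. So a holomorphic lift of a component amounts to a level and a meromorphic section for each of its sheets. Multiplying the relations (R2) along each chain gives \eqref{match}, and adding the lengths in (R3) gives a weight. A trivial sphere is nonconstant in some direction $i$, so by (R3) it sits at a position \eqref{cross}. By continuity every such position is occupied. Finally, (R2) makes its coefficients $a_j(y)c^{s_j(y)}$ for some $c\in\cx^*$, so it is \eqref{triv} after reparametrization.
\end{proof}

Let $\oM{}^{\rm bd}$ be the set of relatively stable maps, up to reparametrization and the action of $(\cx^*)^m$. Following \cite[Definition 5.5]{i}, a sequence $g_n$ \emph{converges} to a map $g$ into $X_m$ if the following holds after adding marked points and identifying the target of $g_n$ with a fiber $X_{\lambda_n}$, where $\lambda_n\to0$. The domains converge as stable curves, and the graphs in the product of the universal curve with $\mathcal X$ converge in Hausdorff distance and in energy density. A set is closed if it contains the limits of its sequences.

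\subsection{The refined evaluation map}
Let $V_I$ be the manifold of points of $X$ together with distinct local branches labeled by $I$. Remove the zero section from $\bigoplus_{i\in I(x)}N_i\to V_{I(x)}$ and divide by $\cx^*$ acting with weights $s_i(x)$. If $I(x)$ is empty, take $X$ instead. The product of these spaces over all $x$ is a compact orbifold $\PP_s(NV)$.

On $\M$, the map $\Ev_x$ records $f(x)$ and the class $[a_i(x)]_{i\in I(x)}$. In general we put
\begin{equation}\label{Ev}
\Ev_x(\Phi,\tau)=\lim_{R\to\infty}\big[e^{-R\tau_{x,i}}a_i(x)\big]_{i\in I(x)} .
\end{equation}
This keeps the coefficients for which $\tau_{x,i}/s_i(x)$ is smallest and replaces the others by $0$.

\begin{defn}
The space $\oM=\oM_{A,\chi,s}(X,V)$ is the subspace of $\oM{}^{\rm bd}\times\PP_s(NV)$ formed by the pairs $(g(\Phi,\tau),\Ev(\Phi,\tau))$.
\end{defn}

Two properties of this pair follow from the formulas.
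\begin{enumerate}[(P1)]
\item It depends on $\tau$ only through the signs ($+$, $0$ or $-$) of finitely many linear forms with rational coefficients, determined by the sheets and the orders.
\item It is unchanged when $c\tau$ acts on $\Phi$ by \eqref{action}, for $c\in\cx$. Indeed, level $l$ is rescaled by $e^{-cH_l}$ and the spheres are reparametrized by $e^{cr}$. The coefficients that survive in \eqref{Ev} are multiplied by $t^{s_i(x)}$ for a single $t$.
\end{enumerate}

\begin{ex}\label{counter}
The map $\Ev$ need not extend continuously from $\M$ to $\oM{}^{\rm bd}$. Let $V$ be the closure of the two coordinate axes of $\cx^2$ in $X=\PP^2$. For $c\in\cx^*$ consider
\[
f_t(z)=\big(t^3z(z-1)^2,\;c\,t^9z^3\big),
\]
with contact points $z=0,1$ and ordinary marked points $z=1/t,\,2/t$. In the coordinate $w=tz$ this map is $(w(w-t)^2,\,ct^6w^3)$. Rescale by $u^1=u/t^3$, $u^2=u/(ct^6)$, $u^3=u/(ct^9)$, and let $t\to0$. The limit has two nontrivial components,
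\[
(u_1^1,u_2^3)=(z(z-1)^2,\,z^3)\qquad\text{and}\qquad (u_1^0,u_2^2)=(w^3,\,w^3).
\]
For $l=2,3$ it has a trivial sphere $(u_1^l,u_2^3)=(\tilde z,0)$ at $z=0$ and a trivial sphere $(u_1^l,u_2^3)=(\tilde z^2,1)$ at $z=1$. This limit does not depend on $c$. But the point $z=0$ has multiplicities $(1,3)$, and
\[
\Ev_0(f_t)=[t^3:ct^9]=[1:c]\in\PP(1,3)
\]
takes different values for different $c$.
\end{ex}

\section{The limit of a sequence of maps}\label{s3}

Let $(\Phi_n,\tau_n)$ be framed maps with weights, with $A,\chi,s$ fixed. The data $(\omega,J,\nu)$, and the divisor with its charts, may depend on $n$ provided they converge smoothly. We pass to subsequences without changing notation.

We use Gromov compactness in the following form \cite{ms,rt}. After adding auxiliary points, which we do not count as special, the domains $C_n$ are fibers of a holomorphic family of nodal curves and converge to a fiber $C$. The maps $F_n$ converge to a stable map $F$ on $C$, uniformly, smoothly away from the nodes, and with no loss of energy. On a sufficiently small neck $zz'=\mu_n$ there is a $\delta>0$ such that, in the coordinate $z$,
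\begin{equation}\label{decay}
|dF_n|\le \mathrm{const}\,|z|^{\delta-1}\qquad\text{for }|z|\ge|z'| .
\end{equation}
This is exponential decay on cylinders of small energy \cite[Lemmas 4.3.1 and 4.7.3]{ms}. Fix $p>2$ with $p(1-\delta)<2$.

Cover $C$ by finitely many small \emph{patches}. A patch is a disk $|z|\le1$, or a pair of disks $|z|,|z'|\le1$ meeting at a node. We call these disks its \emph{sides}, and denote their centers by $y$ and $y'$. The coordinates extend holomorphically to the family, with marked points staying at $z=0$. We arrange that:
\begin{itemize}
\item the open patches of radius $1/2$ still cover $C$;
\item $f$ maps each patch into a chart centered at $f(y)$;
\item special points, and isolated zeros of the $u_i\circ f$, occur only at centers.
\end{itemize}
In $C_n$, the patch at a node $e$ is either a neck $zz'=\mu_{n,e}$ or again a node. In the second case we call $e$ \emph{persistent}, and $\mu_{n,e}$ denotes the framing of $\Phi_n$ there. Acting on $\Phi_n$ by a large multiple of $\tau_n$, as allowed by (P2), we may assume that $\mu_{n,e}\to0$ in both cases.

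\subsection{The normal components}
Fix a patch and a branch $i$ of its chart, and drop $i$ and $e$ from the notation. Let $\xi_n$ be $u_i\circ f_n$, or the section given by the framing where this vanishes identically. It solves \eqref{lin} and has no zeros or poles away from the special points of $C_n$.

\begin{lemma}\label{factor}
On each side of the patch,
\begin{equation}\label{fact}
\xi_n=c_n(y)\,z^{s_n(y)}\,e^{G_n(z)+G'_n(z')},\qquad c_n(y)\in\cx^*,\quad s_n(y)\in\mathbb Z .
\end{equation}
Here $G_n=P_n+Q_n$, where $P_n$ is bounded in $W^{1,p}$ of the unit disk, $Q_n$ is holomorphic, and both vanish at $0$. The same holds for $G'_n=P_n'+Q_n'$, which is absent if the patch is a disk. At a node of $C$,
\begin{equation}\label{exact}
s_n(y')=-s_n(y),\qquad c_n(y')=c_n(y)\,\mu_n^{s_n(y)} .
\end{equation}
\end{lemma}

\begin{proof}
Consider a neck. Restrict $\db\xi_n/\xi_n$ to the half $|z|\ge|z'|$ and extend it by zero to the $z$-disk. By \eqref{lin} and \eqref{decay} it is bounded in $L^p$. So its Cauchy transform $P_n$, normalized by $P_n(0)=0$, is bounded in $W^{1,p}$. Define $P'_n$ in the same way from the other half. Then $\xi_ne^{-P_n(z)-P'_n(z')}$ is holomorphic and nowhere zero on the neck. It is therefore a power of $z$ times the exponential of a Laurent series. Splitting this series gives \eqref{fact}, and substituting $z=\mu_n/z'$ gives \eqref{exact}.

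On a disk, $dF_n$ is bounded and the same argument applies with a Taylor series. At a persistent node we treat the two disks separately, and \eqref{exact} is \eqref{match} for $\Phi_n$.
\end{proof}

For each sheet $\alpha$ of $F$, choose a compact connected set $S_\alpha\subset\alpha$ that avoids the special points and has in its interior all the annuli $1/2\le|z|\le1$ lying on $\alpha$. Trivialize the family of curves smoothly away from the nodes. The $\xi_n$ then fit together to a map from $S_\alpha$ to $N$ minus its zero section. Fix a Hermitian metric on $N$ and put
\[
K_n=1+\max_\alpha\;\operatorname*{osc}_{S_\alpha}\log|\xi_n| ,
\]
with $K_n=1$ if there are no sheets.

\begin{lemma}\label{bound}
The numbers $K_n$ and $s_n(y)$ are bounded, and $G_n$, $G'_n$ are bounded in $W^{1,p}$ of the disk of radius $1/2$.
\end{lemma}

\begin{proof}
On the annulus $1/2\le|z|\le1$ of any side, $\log|\xi_n|$ has oscillation $O(K_n)$. On a sheet this holds by definition. On any other side it holds because $\xi_n$ converges there to the nowhere zero function $u_i\circ f$. So the harmonic function
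\[
s_n(y)\log|z|+\re Q_n(z)+\re Q'_n(z')
\]
has oscillation $O(K_n)$ on this annulus. Applying $2z\partial_z$ gives a holomorphic function that is $O(K_n)$ on $|z|=3/4$. The nonnegative part of its Laurent series is $s_n(y)+z\partial_zQ_n$. By Cauchy's estimates,
\begin{equation}\label{cauchy}
s_n(y)=O(K_n),\qquad \sup_{|z|\le2/3}|Q_n|=O(K_n).
\end{equation}
It remains to bound $K_n$. Let $b_{n,\alpha}$ be the value of $\log|\xi_n|$ at a base point of $S_\alpha$. Evaluating \eqref{fact} on $|z|=1/2$ gives
\begin{equation}\label{base}
b_{n,\alpha}=\log|c_n(y)|+O(K_n)\qquad\text{whenever }(y,i)\in\alpha .
\end{equation}

Suppose that $K_n\to\infty$ along a subsequence. By \eqref{fact} and \eqref{cauchy}, we may assume that $(\log|\xi_n|-b_{n,\alpha})/K_n$ converges on $\alpha$, locally uniformly away from the special points, to a harmonic function $v_\alpha$. Near a special point $(y,i)$ it is $\sigma_{y,i}\log|z|$ plus a harmonic function, where $\sigma_{y,i}=\lim s_n(y)/K_n$. These residues add up to zero on each sheet, and $v_\alpha$ is constant if and only if they all vanish.

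By the definition of $K_n$, some $v_\alpha$ is nonconstant. Among such sheets choose $\alpha$ with the smallest $b_{n,\alpha}$, which we may assume is the same sheet for all $n$. It has a special point with $\sigma_{y,i}>0$. The orders at marked points are fixed, so $y$ lies over a node $\{y,y'\}$. The pair $(y',i)$ lies on a sheet $\beta$, since otherwise $s_n(y')$ would eventually equal the winding number of $u_i\circ f$ on $|z'|=1$. The function $v_\beta$ is nonconstant, because $\sigma_{y',i}=-\sigma_{y,i}$. But \eqref{exact} and \eqref{base} give
\[
\frac{b_{n,\beta}-b_{n,\alpha}}{K_n}=\big(\sigma_{y,i}+o(1)\big)\log|\mu_n|+O(1)\longrightarrow-\infty .
\]
This contradicts the choice of $\alpha$.
\end{proof}

\subsection{The constants}
We may now assume that the following are independent of $n$: the orders $s_{n,i}(y)=s_i(y)$, the labels, the set of persistent nodes, and the set of sheets of $F$ that are limits of parts of sheets of $F_n$. Regard $\tau_n$ as a vector indexed by the sheets and nodes of $F$, equal to $0$ outside these two sets. By (P1) we may assume that $\tau_n$ is a fixed vector $\tau'$.

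\begin{prop}\label{limit}
After acting on each $\Phi_n$ by a multiple of $\tau'$ and passing to a subsequence, there are a framing $\Phi$ of $F$ and complex solutions $\zeta^n$ of its system \eqref{system} with these properties.
\begin{enumerate}[(a)]
\item Each linear form $L$ with rational coefficients either vanishes on every $\zeta^n$ or satisfies $\re L(\zeta^n)\to\pm\infty$. The limit is $+\infty$ if $L$ is a coordinate or if $L(\tau')>0$.
\item We have $e^{\zeta^n_e}\mu_{n,e}\to\mu_e$ and $e^{\zeta^n_{y,i}}c_{n,i}(y)\to a_i(y)$. The functions $G_{n,i}$ converge uniformly on $|z|\le1/2$ to limits $G_i$, and $\xi_i=a_i(y)z^{s_i(y)}e^{G_i}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{bound} and the compact embedding $W^{1,p}\subset C^0$, we may assume that the $G_{n,i}$ converge uniformly. Choose one center $(y,i)$ on each sheet $\alpha$. Define $\zeta^n$, with bounded imaginary part, by $e^{-\zeta^n_\alpha}=c_{n,i}(y)$ and $e^{-\zeta^n_e}=\mu_{n,e}$. The real part of an entry of $\zeta^n$ tends to $+\infty$ if the corresponding entry of $\tau'$ is zero, because $F_n\to F$.

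Acting on $\Phi_n$ by $R_n\tau'$ adds $R_n\tau'$ to $\zeta^n$ and does not change the $G_{n,i}$. Do this with $R_n=n(1+|\zeta^n|)$. Then the second sentence of (a) holds.

By a diagonal argument, we may assume that for each rational $L$ either $L(\zeta^n)$ converges or its real part tends to $\pm\infty$. Let $E$ be the common kernel of the forms of the first kind. The component of $\zeta^n$ in a fixed complement of $E$ converges. Subtracting this component gives (a).

By \eqref{base} and Lemma \ref{bound}, the numbers $e^{\zeta^n_{y,i}}c_{n,i}(y)$ on the sheets stay in a compact subset of $\cx^*$. Off the sheets they converge to the leading coefficient of $u_i\circ f$. So we may assume that all the limits in (b) exist in $\cx^*$, and we use them to define $\mu_e$, $a_i(y)$ and $\xi_i$. Off the sheets this gives $\xi_i=u_i\circ f$. On a sheet $\alpha$, the $\xi_i$ are the local expressions of the section $\xi_\alpha=\lim e^{\zeta^n_\alpha}\xi_n$. There $F_n^*\kappa\to0$, so passing to the limit in \eqref{lin} shows that $\xi_\alpha$ is holomorphic away from the special points. Its local expressions show that it is meromorphic, with orders $s_i(y)$.

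Condition (i) for a framing is inherited from the $\Phi_n$. By \eqref{exact},
\[
\exp\big(\zeta^n_{y',i}-\zeta^n_{y,i}-s_i(y)\zeta^n_e\big)\longrightarrow\frac{a_i(y')}{a_i(y)\,\mu_e^{s_i(y)}}\in\cx^* .
\]
By (a) the exponent must vanish for all $n$. This proves both \eqref{system} and \eqref{match}.
\end{proof}

Only finitely many rational forms will occur in the rest of this section. Fix $n_0$ so large that each of them has on $\tau=\re\zeta^{n_0}$ the sign of its limit in (a). Then $\tau$ is a weight for $\Phi$.

\begin{cor}\label{evconv}
We have $\Ev(\Phi_n,\tau')\to\Ev(\Phi,\tau)$.
\end{cor}

\begin{proof}
The leading coefficients of $\Phi_n$ at $x$ are $e^{-\zeta^n_{x,i}}(a_i(x)+o(1))$. Choose $j$ minimizing $\tau_{x,j}/s_j(x)$, and act on the coefficients by $\exp(\zeta^n_{x,j}/s_j(x))\in\cx^*$. By (a), the $i$'th coefficient then tends to $a_i(x)$ if $i$ is also a minimizer for $\tau$, and to $0$ otherwise. Again by (a), every minimizer for $\tau$ is a minimizer for $\tau'$, so its coefficient is kept in $\Ev_x(\Phi_n,\tau')$.
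\end{proof}

\subsection{Compactness}

\begin{theorem}\label{compact}
For each $V$-compatible $(J,\nu)$, the spaces $\oM$ and $\oM{}^{\rm bd}$ are compact and sequentially compact. The projection $\oM\to\oM{}^{\rm bd}$ is a homeomorphism whenever it is injective.
\end{theorem}

\begin{proof}
We first show that $g_n=g(\Phi_n,\tau')$ converges to $g=g(\Phi,\tau)$. Regard $H_l$ as the linear form $\zeta\mapsto\zeta_\alpha$, where $\alpha$ is a sheet of level $l$ for $\tau$. Then each position \eqref{cross} is a rational linear form $r$. By (a), the values of these forms on $\zeta^n$ and $\tau'$ do not depend on the sheets and branches used to write them. Put $\Lambda_{n,l}=e^{-H_l(\zeta^n)}$.

\smallskip
\noindent{\bf Step 1. The $g_n$ have level zero.}
Put $\lambda_{n,l}=\Lambda_{n,l}/\Lambda_{n,l-1}$, which tends to $0$. In $X_{\lambda_n}$ the map $g_n$ has coordinates $u_j^k=\xi_{n,j}/\Lambda_{n,k}$. For each sphere inserted at $y$, with position $r$, substitute $z=e^{-r(\zeta^n)}\tilde z$ and add the marked point $\tilde z=1$. By (a) and (b), the ratios of the successive scales $1,\dots,e^{-r(\zeta^n)},\dots,\mu_{n,e}$ tend to zero. (At a marked point the last scale is absent.) So the domains converge to the domain of $g$. Formula \eqref{fact} becomes
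\begin{equation}\label{resc}
u_j^k=e^{-L(\zeta^n)}\big(a_j(y)+o(1)\big)\,\tilde z^{\,s_j(y)}\,e^{G_{n,j}+G'_{n,j}},
\end{equation}
where $L(\zeta)=\zeta_{y,j}+s_j(y)r(\zeta)-H_k(\zeta)$. By (a) and (b), this converges locally uniformly in $\tilde z\in\cx^*$ to \eqref{triv}. With $r=0$, and in any patch, it converges to \eqref{lift}. By \eqref{lin}, \eqref{decay} and the elliptic estimate for $\db$, the convergence also holds locally in $W^{1,p}$.

It remains to consider the annuli between consecutive scales, and the last disk at a marked point. Let $w,w'$ be the coordinates at the new node on such an annulus; for the disk put $w'=0$. The subscript in \eqref{triv} has constant sign on the corresponding open interval of $r$. So if $s_j(y)\ne0$, then by \eqref{resc} one of $|u_j^k|^{\pm1}$ is $O(|w|+|w'|)$ throughout. If $s_j(y)=0$, then $u_j^k$ is a constant times $e^{G_{n,j}+G'_{n,j}}$. The functions $G_{n,j}$ and $G'_{n,j}$ are bounded in $W^{1,p}$ with $p>2$. In both cases, therefore, the diameter and energy of the part $|w|,|w'|\le\varepsilon$ tend to $0$ with $\varepsilon$, uniformly in $n$. The same holds for $F_n$ by \eqref{decay}. Hence $g_n\to g$.

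\smallskip
\noindent{\bf Step 2. The general case.}
By (a), $H_l(\tau')$ is nondecreasing in $l$. Its values are the heights of the levels of $g_n$. Redefine $\lambda_{n,l}$ to be $0$ when $H_l(\tau')>H_{l-1}(\tau')$. Then $X_{\lambda_n}$ is the target of $g_n$, with $u^l$ equal to $1/\Lambda_{n,l}$ times the coordinate on the level of height $H_l(\tau')$.

Make the substitution of Step 1 on the component of $g_n$ at position $r(\tau')$. This is the side $y$ if $r(\tau')=0$. It is the side $y'$, with $z=\mu_{n,e}/z'$, if $r(\tau')=\tau'_e>0$. Otherwise it is a trivial sphere of $g_n$. By (a), all the trivial spheres of $g_n$ occur, in the right order.

If $L(\tau')=0$, then \eqref{resc} still holds, with no $G$ terms on a trivial sphere. If $L(\tau')\ne0$, then $u^k_j$ is identically $0$ or $\infty$, and by (a) this is its value on $g$. So the estimates of Step 1 apply, and $g_n\to g$. With Corollary \ref{evconv}, this proves that both spaces are sequentially compact.

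\smallskip
\noindent{\bf Step 3. The topology.}
Framed maps with fixed discrete data form a second countable space under smooth convergence. By (P1), $\oM$ is covered by countably many continuous images of such spaces, so it is Lindel\"of. A sequentially compact Lindel\"of space is compact. Hence $\oM$ and its image $\oM{}^{\rm bd}$ are compact.

Finally, limits in $\oM{}^{\rm bd}$ are unique. Two limits of one sequence project to the same stable map $F$. Every level contains a sheet $\alpha$, on which the rescaled $\xi_n$ has a finite nonzero limit. So the sizes of the $\xi_n$ determine the levels, and they determine the rescalings up to factors that converge in $(\cx^*)^m$ along a subsequence. After applying these factors, the two maps are stable limits of one sequence in $\mathcal X$, so they agree. If the projection is injective, uniqueness of limits and sequential compactness make its inverse continuous.
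\end{proof}

\section{Transversality}\label{s4}

As in \cite[Remark 2.2]{i}, we now assume the following for all parameters under consideration.
\begin{enumerate}
\item[(S)] Every framed map that has a weight has a stable domain.
\end{enumerate}
Thus $\varphi$ is an isomorphism onto a fiber $\oU_b$, and passing to $\oB$ has removed the automorphisms. Condition (S) is open, by Proposition \ref{limit}. Indeed, on an unstable component $\varphi_n$ is constant and $f_n$ has area bounded away from zero. So $\varphi$ is constant on some component of the limit.

Divide $\oB$ into finitely many smooth locally closed subvarieties $B'$, over each of which the topological type of $\oU_b$ is constant. We do not subdivide the locus of smooth curves beyond its components. If the curves over $B'$ have a set $D$ of nodes, then
\begin{equation}\label{dimB}
\dim B'\le 2\ell-3\chi-2|D|,
\end{equation}
with equality when $D$ is empty. A \emph{stratum} consists of the framed maps with stable domain over one $B'$, with fixed configuration of sheets and fixed orders. There are countably many strata.

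\begin{prop}\label{trans}
For each $V$-compatible $J$ and generic $V$-compatible $\nu$, every stratum is a smooth manifold of dimension at most $d$. The top stratum $\M$ is canonically oriented and has dimension $d$.
\end{prop}

\begin{proof}
We work near one framed map $\Phi$. Trivialize the normalized curves over $B'$ near $b$, keeping fixed holomorphic coordinates $z$ at the special points. Put $\dim X=2q$.

\smallskip
\noindent{\bf Step 1. The Fredholm problem.}
Let $\wt V^k$ be the closed manifold of points of $X$ together with an unordered set of $k$ local branches through them. A component of $\wt C$ whose sheets have total degree $k$ maps to $\wt V^k$. Its sheets are pulled back from the tautological $k$-fold covering of $\wt V^k$, so they persist for nearby maps into $\wt V^k$.

Fix an integer $\rho$ larger than every $|s_i(y)|+2$. Let $\mathcal B$ be the space of tuples $(b,f,\xi,\mu)$ near $\Phi$ with these properties:
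\begin{itemize}
\item $f$ is a $W^{\rho,p}$ map of each component into its $\wt V^k$;
\item on the sheets, $\xi$ is locally $z^{s_i(y)}$ times a nowhere zero $W^{\rho,p}$ section;
\item $u_i\circ f=O(|z|^{s_i(y)})$ at each special $(y,i)$ that is on no sheet;
\item at each node, $f(y)=f(y')$ and \eqref{match} holds.
\end{itemize}
Off the sheets, $a_i(y)$ now means the coefficient of $z^{s_i(y)}$ in the Taylor expansion of $u_i\circ f$. In our charts the third condition is linear. Given it, the fourth says that $u'(f(y))=u'(f(y'))$ and prescribes the $a_i(y')$. These are $q$ independent complex conditions at each node. So $\mathcal B$ is a Banach manifold.

Choose a connection $\nabla$ on $N$ over $\PP\times\wt V$, depending smoothly on $\nu$, whose $(0,1)$ part is $\db-\theta$. Near $\Phi$ the stratum is the zero set of
\[
\mathcal S=\big(\db_Jf-\nu\circ d\varphi,\;\;(\nabla\xi)^{0,1}/\xi\big).
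\]
The second entry is a scalar $(0,1)$-form on the sheets, with no singularities. By \eqref{dbu}, the first entry $\eta$ satisfies $du_i(\eta)=\db(u_i\circ f)+O(|u_i\circ f|)$. So $\mathcal S$ is a section of the bundle $\mathcal E$ of pairs of $W^{\rho-1,p}$ forms whose first entry satisfies
\[
du_i(\eta)=O(|z|^{s_i(y)-1})
\]
at each special $(y,i)$ that is on no sheet. There $du_i\circ J=\sqrt{-1}\,du_i+O(|z|^{s_i(y)})$ along $f$. Hence this condition is complex linear, as is the linearization of the third condition on $\mathcal B$. For $s=s_i(y)$ their complex codimensions are $s(s-1)/2$ and $s(s+1)/2$ respectively. Together they lower the real index by $2s$.

Write the variations of $\xi$ as $e^\psi\xi$. Without the pointwise conditions, the linearization in $(f,\psi)$ is triangular. Its diagonal consists of a Cauchy--Riemann operator on $f^*T\wt V^k$ and the operator $\db$ on functions on the sheets. Its index on a component $\Sigma$ of class $A_\Sigma$ is therefore
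\[
2\deg f^*T\wt V^k+(q-k)\chi(\Sigma)+k\chi(\Sigma)
=2c_1(TX)A_\Sigma+q\chi(\Sigma)-2\sum s_i(y).
\]
The sum runs over the pairs $(y,i)$ on the sheets over $\Sigma$, and it equals the degree of $N$ on these sheets.

The sum of all the orders, on and off the sheets, is $A\cdot V$, because the orders cancel at the nodes. Each node imposes $2q$ real conditions and contributes the unknown $\mu_e$. Since $\chi(\wt C)=\chi+2|D|$, the index of $\mathcal S$ is
\[
2c_1(TX)A-2A\cdot V+q(\chi+2|D|)-(2q-2)|D|+\dim B' .
\]
By \eqref{dimB} this is at most $d$, with equality for $\M$. For $\M$, the linearization differs from a real Cauchy--Riemann operator only by finite dimensional complex spaces. So its determinant line has a canonical orientation \cite[\S3.2]{ms}.

\smallskip
\noindent{\bf Step 2. Surjectivity away from the special points.}
Let $\mathcal I$ be the image of the linearization of $\mathcal S$ at $\Phi$ when $\nu$ is also allowed to vary. It is closed, because it contains the image of a Fredholm operator.

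Let $y$ be a nonspecial point. All the branches through $f(y)$ contain the germ of $f$ at $y$. In a chart centered at $f(y)$, consider the real vector field
\[
Z=(c_1u_1,\dots,c_ku_k,\,c'),
\]
with constant $c_i\in\cx$ and $c'$, cut off away from $f(y)$. For a real 1-form $\gamma$ on $\PP$ put
\[
\dot\nu=\gamma\otimes Z+(\gamma\circ j)\otimes JZ .
\]
The field $Z$ is tangent to every branch, so $\kappa(Z)=O(|u_i|)$ for the $i$'th branch. By \eqref{dbu}, both $du_i(Z)$ and $du_i(JZ)$ are then smooth multiples of $u_i$, up to $O(|u_i|^2)$. Adding $\dot\nu$ to $\nu$ changes $\db u_i$ by $\sqrt{-1}\,du_i\circ\dot\nu\circ j$. It therefore preserves $V$-compatibility, by Lemma \ref{normal}.

By choosing $c'$ and $\gamma$, we can change the first entry of $\mathcal S$ at $y$ arbitrarily. If $c'=0$, then $\dot\nu$ vanishes along $F$ near $y$. In that case the first entry is unchanged there, while $F^*\theta$ changes by $2c_i(\varphi^*\gamma)^{0,1}$ for the $i$'th branch. So these variations span all the values of both entries over a neighborhood of $y$. We may multiply $\gamma$ by any function on $\PP$, and $\varphi$ is an embedding. A partition of unity now shows that $\mathcal I$ contains all smooth sections supported away from the special points. Being closed, it contains all sections whose $(\rho-2)$-jets vanish at the special points.

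\smallskip
\noindent{\bf Step 3. Surjectivity at the special points.}
Given an element of the fiber of $\mathcal E$, we remove its jet at a special point $y$ one degree at a time. Complete the functions $u_i$, for $(y,i)$ on no sheet, to coordinates on $\wt V^k$ in which $J$ is standard at $f(y)$. The linearization of the first entry is then
\[
v\mapsto\partial_{\bar z}v+O(|z||dv|+|v|).
\]
Let $P(z,\bar z)$ be the lowest homogeneous term of the first entry of the given element. Let $v$ be the unique polynomial divisible by $\bar z$ with $\partial_{\bar z}v=P$, cut off away from $y$.

If the $u_i$-component of $P$ is nonzero, its degree is at least $s_i(y)-1$. So the $u_i$-component of $v$ is $O(|z|^{s_i(y)})$. Being divisible by $\bar z$, the variation $v$ changes neither $f(y)$ nor the $a_i(y)$. It is therefore tangent to $\mathcal B$, with $\xi$ held fixed in the chart. Subtracting its image removes $P$ and changes the jet only in higher degrees. After finitely many steps the jet of the first entry is zero. We then remove the jets of the second entry in the same way, using polynomials $\psi$ divisible by $\bar z$.

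So $\mathcal I$ is the whole fiber. The proposition now follows from the Sard--Smale theorem, with the usual passage to smooth parameters \cite[\S3.2]{ms}.
\end{proof}

\section{The relative GW invariant}\label{s5}

A subset of a manifold $W$ has \emph{dimension at most $k$} if it is covered by countably many smooth images of manifolds of dimension at most $k$. The \emph{limit set} of a map $M\to W$ consists of the limits of images of sequences that leave every compact subset of $M$. A \emph{$d$-pseudocycle} is a smooth map from an oriented $d$-manifold, with precompact image and with limit set of dimension at most $d-2$. By \cite[Theorem 1.1]{z}, it determines a natural class in $H_d(W;\mathbb Z)$. This class is unchanged under an oriented cobordism with precompact image and limit set of dimension at most $d-1$.

The same applies to maps into the compact orbifold $T=\oB\times\PP_s(NV)$. Finitely many smooth functions embed $T$ topologically in a Euclidean space. Since $T$ is locally contractible, it is a retract of an open neighborhood $W$, and we push the class in $H_d(W)$ forward to $T$. By naturality, the result is independent of these choices.

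\begin{theorem}\label{main}
Let $V$ be a normal crossing divisor in a closed symplectic manifold $X$, and fix $A$, $\chi$ and $s$.
\begin{enumerate}[(a)]
\item For every $V$-compatible $(J,\nu)$, the spaces $\oM{}^{\rm bd}$ and $\oM_{A,\chi,s}(X,V)$ are compact, and the map \eqref{stev} is continuous. The two spaces coincide whenever $g(\Phi,\tau)$ determines $\Ev(\Phi,\tau)$. This holds if the multiplicities at each marked point are equal, and in particular if $V$ is smooth.
\item Assume {\rm(S)}. For each $V$-compatible $J$ and generic $V$-compatible $\nu$, the image of \eqref{stev} defines a class
\[
GW_{A,\chi,s}(X,V)\in H_d\big(\oM_{\chi,\ell}\times\PP_s(NV);\mathbb Q\big),
\]
with $d$ given by \eqref{dim}.
\item Under the same assumption, this class does not depend on $\nu$. It is unchanged by smooth deformations of $(X,V,\omega,J)$ through $V$-compatible structures.
\end{enumerate}
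\end{theorem}

\begin{proof}
(a) Compactness and the comparison of the two spaces are Theorem \ref{compact}. The map $\st$ is continuous because convergence includes convergence of the domains, and $\Ev$ is the second projection. If the multiplicities at $x$ are equal, \eqref{Ev} keeps the coefficients on the lowest level. The group $(\cx^*)^m$ multiplies these by a common factor, so $\Ev_x$ is determined by the class of $g(\Phi,\tau)$.

(b) Choose $\nu$ as in Proposition \ref{trans}, and consider a stratum other than $\M$. As $\tau$ ranges over its weights, \eqref{Ev} gives finitely many smooth maps $(b,\Ev(\cdot,\tau))$ to $T$. For each of them, $c\in\cx$ acts on the stratum by $c\tau$, and the map is invariant by (P2). The action is locally free, because there is at least one sheet or node and $\tau$ is positive. So the image is covered by the images of countably many local slices, each of dimension at most $d-2$.

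By Proposition \ref{limit} and Corollary \ref{evconv}, the limit set of $(b,\Ev):\M\to T$ lies in the union of these images. Indeed, if the limit $\Phi$ of a sequence has no sheets and no nodes, then the sequence converges in $\M$. So $\M\to T$ is a $d$-pseudocycle. We define $GW_{A,\chi,s}(X,V)$ by pushing its class forward to $\oM_{\chi,\ell}\times\PP_s(NV)$ and dividing by the degree of $\oB$ over each component of $\oM_{\chi,\ell}$.

(c) Consider a smooth path of data, indexed by $t\in[0,1]$, with generic endpoints. A change of $\nu$ is a special case, since the $V$-compatible $\nu$ for a fixed $J$ form a vector space. The manifolds $V_I$ and their line bundles form smooth families over $[0,1]$. Trivializing these families identifies the targets $T$.

Repeat the proof of Proposition \ref{trans} with $t$ as one more variable. After a small change of $\nu_t$ for $0<t<1$, which preserves (S), each parametrized stratum is a manifold of dimension at most $d+1$. The top one is an oriented cobordism between the two pseudocycles. Proposition \ref{limit} and Corollary \ref{evconv} allow varying data, so the argument of (b) shows that its limit set has dimension at most $d-1$. The two classes are therefore equal.
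\end{proof}

\end{document}
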